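\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\CP}{{\mathbb C}{\rm P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fl}[1]{\lfloor #1/2 \rfloor}
\newcommand{\cl}[1]{\lceil #1/2 \rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Instanton homology and half-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Libgober and Saveliev expressed the instanton Floer homology of the link of a Brieskorn--Hamm singularity through a singular compactification of its Milnor fiber, and through a count of lattice points. Their proof uses the orbifold index theorem and Dedekind--Rademacher sums. We give a short algebro-geometric proof. It rests on a maximum principle along a chain of rational curves and on the factorization of one Hilbert series.
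\end{abstract}

\maketitle

Atiyah asked how to read the instanton homology \cite{Floer} of the link of a singularity from its Milnor fiber; see \cite[Question 3.5]{NW}. Lee, Libgober and Saveliev \cite{LLS} gave an answer for the Brieskorn--Hamm singularities and left open the following problem:

\medskip
\begin{center}
\begin{minipage}{31em}
\emph{Find an algebro-geometric proof of the formula for the Floer homology in terms of the singular compactification of the Milnor fiber.}
\end{minipage}
\end{center}
\medskip

To fix notation, let $n\ge 3$, let $a_1,\ldots,a_n\ge 2$ be pairwise coprime integers, and put
\begin{equation}\label{E:hamm}
f_i(z)\,=\,c_{i1}z_1^{a_1}+\ldots+c_{in}z_n^{a_n},\qquad i=1,\ldots,n-2,
\end{equation}
where no maximal minor of the real matrix $(c_{ij})$ vanishes. The surface $f_1=\ldots=f_{n-2}=0$ has an isolated singularity at the origin. We write $\Sigma=\Sigma(a_1,\ldots,a_n)$ for its link, which is a Seifert fibered homology sphere, and $M$ for its Milnor fiber.

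The main result of \cite{LLS} identifies the rank of $I_3(\Sigma)\oplus I_7(\Sigma)$ with three numbers: the Euler characteristic of half the canonical divisor on a smooth compactification $Y$ of $M$, its counterpart on a singular compactification $X$, and a weighted count of lattice points. Together with the signature of $M$, this rank determines $I_*(\Sigma)$. The formula on $Y$ is an application of Riemann--Roch. The difficulty lies in the other two, and these are what we simplify. We show that the half-canonical sheaves on $X$ and $Y$ have the same cohomology, so that the contributions of the singular points never have to be computed.

Section \ref{S:classical} lists the results from the 1990s on which both \cite{LLS} and this note are built. The formulas on $Y$ and $X$ are proved in Section \ref{S:milnor} (Theorems \ref{T:Y} and \ref{T:X}), and the lattice point formula in Section \ref{S:lattice} (Theorem \ref{T:lattice}). These are Theorems 2.1, 2.3 and 3.1 of \cite{LLS}, in full generality. Section \ref{S:sw} records the consequences for monopoles, and Section \ref{S:comments} compares the argument with earlier ones.

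\section{Earlier results}\label{S:classical}

Let $b_k$ be the rank of $I_k(\Sigma)$, $k\in\mathbb Z/8$, with the grading conventions of \cite{LLS}. By Fintushel--Stern \cite{FS} and Kirk--Klassen \cite{KK}, these groups are free and vanish in even degrees. Theorems of Taubes \cite{Taubes} and Saveliev \cite{Sav1,Sav2} give, respectively,
\[
b_1+b_3+b_5+b_7=-2\lambda(\Sigma)\qquad\text{and}\qquad -b_1+b_3-b_5+b_7=2\bar\mu(\Sigma).
\]
Here $\lambda$ is the Casson invariant and $\bar\mu$ is the invariant of Neumann \cite{Neumann} and Siebenmann \cite{Siebenmann}. If $P$ is a plumbing on a tree of spheres and $\partial P$ is a homology sphere, there is exactly one characteristic class $w\in H_2(P)$ whose coordinates in the basis of spheres are all $0$ or $1$. It is called the Wu class, and
\[
\bar\mu(\partial P)\,=\,\tfrac18\,(\sign P-w\cdot w).
\]
In particular, $\bar\mu$ changes sign with the orientation. Fintushel--Stern \cite{FS} and Neumann--Wahl \cite{NW} proved that $\lambda(\Sigma)=\frac18\sign M$. Therefore
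\begin{equation}\label{E:start}
b_3+b_7\;=\;\bar\mu(\Sigma)-\lambda(\Sigma)\;=\;\bar\mu(\Sigma)-\tfrac18\sign M.
\end{equation}
This is the only fact about Floer homology used in the proofs of the three theorems. The individual ranks are then recovered from the equalities $b_1=b_5$ and $b_3=b_7$ of Fr{\o}yshov \cite{Froyshov}.

\section{Half-canonical divisors on the compactified Milnor fiber}\label{S:milnor}

Set
\[
a=a_1\cdots a_n,\qquad q_i=a/a_i,\qquad N=(n-2)\,a-\sum_{i=1}^n q_i.
\]
Choose $\delta$ so that the affine surface $F=\{f_i=\delta_i\}\subset\C^n$ is smooth. By weighted homogeneity, $F$ is diffeomorphic to the interior of $M$. Its compactification is $X=\operatorname{Proj}S$, where
\[
S\,=\,\C[z_0,\ldots,z_n]\big/\big(f_i-\delta_i z_0^a\big)_{1\le i\le n-2},\qquad \deg z_0=1,\quad \deg z_i=q_i.
\]

We recall the standard picture at infinity; compare Pinkham \cite{Pinkham}. The map $z\mapsto(z_1^{a_1}:\ldots:z_n^{a_n})$ identifies the curve $C=\{z_0=0\}=X\setminus F$ with a line. At most one of $z_1,\ldots,z_n$ vanishes at any point of $C$, by the condition on the minors. It follows that $\operatorname{Spec}S$ is smooth off the origin and that $X$ is singular only at the $n$ points $z_0=z_i=0$. Near such a point, $X$ is the quotient of the $(z_0,z_i)$--plane by $\mathbb Z/a_i$ acting with weights $(1,q_i)$.

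Let $\pi:Y\to X$ be the minimal resolution. Over each singular point lies a chain of smooth rational curves with self-intersections at most $-2$, and the proper transform of $C$ meets this chain once, transversely, in an end curve \cite[III.5]{BHPV}. Thus $Y\setminus F$ is a star-shaped tree of spheres. Its regular neighborhood is a plumbing $P$, with $Y=M\cup P$ and $\partial P=-\Sigma$.

Since $X$ is a well-formed quasi-smooth weighted complete intersection, we have $K_X\sim(N-1)\,C$ and, for every integer $k$,
\begin{equation}\label{E:coh}
H^0(X,\OO(kC))=S_k,\qquad H^1(X,\OO(kC))=0,\qquad H^2(X,\OO(kC))\cong S_{N-1-k}^{\,*};
\end{equation}
see \cite[3.3.4, 3.4.3]{Dolgachev} or \cite[6.14, 7.1]{Fletcher}.

Fix a rational $2$--form $\omega$ whose divisor on $X$ is $K_X=(N-1)\,C$, and let $K_Y$ be its divisor on $Y$. We round divisors coefficient by coefficient. Because $K_Y$ is characteristic and supported on the spheres of $P$, reducing its coefficients modulo $2$ produces the Wu class $w$ of $P$. Hence
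\[
\fl{K_Y}=(K_Y-w)/2\qquad\text{and}\qquad\cl{K_Y}=(K_Y+w)/2,
\]
which is how these two classes are defined in \cite{LLS}.

\begin{theorem}\label{T:Y}
On the smooth surface $Y$,
\[
b_3+b_7\;=\;\chi\big(Y,\OO(\fl{K_Y})\big)\;=\;\chi\big(Y,\OO(\cl{K_Y})\big).
\]
\end{theorem}

\begin{proof}
We argue as in \cite{LLS}. Noether's formula and the signature theorem give $8\chi(\OO_Y)=K_Y^2-\sign Y$. For $D=(K_Y\pm w)/2$, Riemann--Roch then reads
\[
\chi(Y,\OO(D))\,=\,\chi(\OO_Y)+\tfrac18\,(w^2-K_Y^2)\,=\,-\tfrac18\sign M-\tfrac18\,(\sign P-w^2).
\]
As $\partial P=-\Sigma$, this is the right hand side of \eqref{E:start}.
\end{proof}

The next proposition carries this formula down to $X$. It is the main step of the paper.

\begin{proposition}\label{P:push}
Let $L=\fl{K_Y}$. Then $\pi_*\OO(L)=\OO(\fl{K_X})$ and $R^1\pi_*\OO(L)=0$.
\end{proposition}

\begin{proof}
A rational function $g$ is a section of $\OO(\fl{K_X})$ over an open set $U$ exactly when $2\dv g+K_X\ge0$ on $U$, that is, when the form $g^2\omega$ has no poles on $U$. In the same way, $g$ is a section of $\OO(L)$ over $\pi^{-1}(U)$ exactly when $g^2\omega$ has no poles on $\pi^{-1}(U)$. The two conditions agree. Indeed, a $2$--form without poles near a quotient singularity lifts to a holomorphic form near $0\in\C^2$. It is therefore locally square integrable and can have no pole along an exceptional curve. This proves the first claim.

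For the second, let $E_1,\ldots,E_m$ be the chain over a singular point, with $E_j^2=-d_j\le-2$, and let $E_0$ be the proper transform of $C$, meeting $E_1$. By the theorem on formal functions \cite[III.11.1]{Hartshorne}, it suffices to show that $H^1(\OO_Z(L))=0$ for every effective divisor $Z$ supported on $E_1\cup\ldots\cup E_m$. We use induction on $Z$, the case $Z=0$ being trivial. For any component $E_j$ of $Z$ there is an exact sequence
\[
0\longrightarrow\OO_{E_j}(L-Z+E_j)\longrightarrow\OO_Z(L)\longrightarrow\OO_{Z-E_j}(L)\longrightarrow0.
\]
Since $E_j\cong\CP^1$, we only need to find a component with $(L-Z+E_j)\cdot E_j>-2$.

For $0\le j\le m$, let $y_j$ be the coefficient of $E_j$ in $Z+w/2$, and put $y_{m+1}=0$. From $L-Z=K_Y/2-(Z+w/2)$ and $K_Y\cdot E_j=d_j-2$ we obtain, for $1\le j\le m$,
\begin{equation}\label{E:degree}
(L-Z+E_j)\cdot E_j+2\;=\;(d_j-2)\big(y_j-\tfrac12\big)+(y_j-y_{j-1})+(y_j-y_{j+1}).
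\end{equation}
Let $j$ be the first index at which $y_j$ is maximal. Then $y_j\ge1$, because $Z\ne0$. The coefficients of $w/2$ are at most $1/2$, so $1\le j\le m$ and $E_j$ is a component of $Z$. On the right of \eqref{E:degree}, the middle term is positive and the other two are non-negative. This is the required component.
\end{proof}

\begin{theorem}\label{T:X}
On the singular surface $X$,
\[
b_3+b_7\;=\;\chi\big(X,\OO(\fl{K_X})\big)\;=\;\chi\big(X,\OO(\cl{K_X})\big).
\]
\end{theorem}

\begin{proof}
The fibers of $\pi$ have dimension at most one, so Proposition \ref{P:push} and the Leray spectral sequence give
\begin{equation}\label{E:leray}
H^i\big(Y,\OO(\fl{K_Y})\big)\;\cong\;H^i\big(X,\OO(\fl{K_X})\big)\quad\text{for all } i.
\end{equation}
The first equality now follows from Theorem \ref{T:Y}. The second holds because, by \eqref{E:coh}, both Euler characteristics are equal to
\begin{equation}\label{E:sum}
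\dim S_{\lfloor(N-1)/2\rfloor}\,+\,\dim S_{\lceil(N-1)/2\rceil}.
\end{equation}
\end{proof}

\section{Counting lattice points}\label{S:lattice}

It remains to evaluate \eqref{E:sum}.

\subsection{The formula}
For an integer $e\ge0$, let $A_e$ consist of all $x\in\mathbb Z^n$ with $0\le x_i<a_i$ and
\begin{equation}\label{E:Ae}
e+\sum_{i=1}^n\frac{x_i}{a_i}\;<\;\frac12\left(n-2-\sum_{i=1}^n\frac1{a_i}\right).
\end{equation}
This set is empty when $e$ exceeds $s=\lfloor(n-3)/2\rfloor$.

\begin{theorem}\label{T:lattice}
For every $\Sigma(a_1,\ldots,a_n)$,
\[
b_3+b_7\;=\;2\,\sum_{e=0}^s\,(e+1)\,|A_e|.
\]
\end{theorem}

For $\Sigma(p,q,r)$ only $e=0$ occurs. Adding $1$ to each $x_i$, we see that $b_3+b_7$ is twice the number of spectral numbers $k/p+\ell/q+m/r$ of the singularity lying below $\frac12(1+1/p+1/q+1/r)$. This is \cite[Theorem 3.3]{LLS}.

\subsection{Proof of Theorem \ref{T:lattice}}
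For $e\ge0$ and $0\le x_i<a_i$, write $\nu(e,x)=ea+\sum x_iq_i$. Inequality \eqref{E:Ae} says that $\nu(e,x)<N/2$. The ring $S$ is a complete intersection of $n-2$ equations of degree $a$, so its Hilbert series is
\[
\frac{(1-t^a)^{n-2}}{(1-t)\prod_i(1-t^{q_i})}\;=\;\frac1{1-t}\cdot\frac1{(1-t^a)^2}\cdot\prod_{i=1}^n\frac{1-t^{a_iq_i}}{1-t^{q_i}}\;=\;\frac1{1-t}\,\sum_{e,\,x}\,(e+1)\,t^{\nu(e,x)}.
\]
Thus $\dim S_k$ is the sum of $e+1$ over the pairs with $\nu(e,x)\le k$. The first term of \eqref{E:sum} counts the pairs with $\nu<N/2$, and the second those with $\nu\le N/2$.

No pair has $\nu=N/2$. Otherwise
\[
2ea+\sum_{i=1}^n\,(2x_i+1)\,q_i\;=\;(n-2)\,a.
\]
Reducing modulo $a_i$ shows that $a_i$ divides $2x_i+1$ for each $i$, and then the left hand side is at least $na$, a contradiction. Both terms of \eqref{E:sum} therefore equal $\sum_e(e+1)|A_e|$, and Theorem \ref{T:X} finishes the proof. \qed

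\begin{remark}
The argument computes each cohomology group and not just the Euler characteristic. By \eqref{E:coh}, \eqref{E:leray} and $b_3=b_7$, the line bundle $\OO(\fl{K_Y})$ has $h^1=0$ and $h^0=h^2=b_3$. Its sections are the regular functions $g$ on $F$ for which $g^2\omega$ is holomorphic on $Y$. This describes $b_3$ in terms of the affine Milnor fiber alone:
\[
b_3\;=\;\dim\Big\{\,g\in\C[F]\;\Big|\;\int_F|g|^4\,\omega\wedge\bar\omega<\infty\,\Big\}.
\]
\end{remark}

\section{Monopoles}\label{S:sw}

Let $\M$ be the moduli space of irreducible Seiberg--Witten monopoles on $\Sigma$ in the setting of Mrowka, Ozsv\'ath and Yu \cite{MOY}. They show that $\M$ has two components $\CP^e$ for each point of each $A_e$. Following \cite{LLS}, let $\#\M$ be the count in which a component contributes its Euler characteristic, and put
\[
\lambda_{\rm SW}(\Sigma)\,=\,-\#\M-\tfrac12\,\eta_{\rm Dir}(\Sigma)-\tfrac18\,\eta_{\rm Sign}(\Sigma),
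\]
where the last two terms involve the eta invariants of the Dirac and odd signature operators. Theorem 4.1 and Corollary 4.2 of \cite{LLS} now follow just as they do there.

\begin{corollary}\label{C:sw}
We have $b_3+b_7=\#\M$ and $\lambda(\Sigma)=\lambda_{\rm SW}(\Sigma)$.
\end{corollary}

\begin{proof}
The first equality is Theorem \ref{T:lattice}, since $\chi(\CP^e)=e+1$. Ruberman and Saveliev \cite{RS} proved that $\frac12\eta_{\rm Dir}+\frac18\eta_{\rm Sign}=-\bar\mu$ for $\Sigma$. Hence $\lambda_{\rm SW}(\Sigma)=\bar\mu(\Sigma)-(b_3+b_7)$, which is $\lambda(\Sigma)$ by \eqref{E:start}.
\end{proof}

\section{Comments on other proofs}\label{S:comments}

In \cite{LLS}, Theorem \ref{T:X} is derived from Kawasaki's orbifold index theorem, through the calculations of Fukumoto and Furuta \cite{FF}. The resulting trigonometric sums must then be identified with $\bar\mu$. For even $a$ this is quoted from \cite{FFU,Sav3}. For odd $a$ it is done by finite Fourier analysis and a formula for $\bar\mu$ in Dedekind--Rademacher sums from \cite{RS}. Proposition \ref{P:push} replaces all of this, treats both parities at once, and uses only the definition of $\bar\mu$. The Hilbert series in Section \ref{S:lattice} replaces the Koszul complex and the binomial identities of \cite[Section 3.3]{LLS}.

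Theorem \ref{T:lattice} can also be obtained by reading Section \ref{S:sw} backwards. One then needs \cite{MOY}, \cite{RS} and the equality $\lambda=\lambda_{\rm SW}$, which was proved by Lim \cite{Lim} for all homology spheres, and by Nicolaescu \cite{Nicolaescu} for $n=3,4$ using Dedekind--Rademacher sums. Sections \ref{S:milnor} and \ref{S:lattice} use none of these results, so Corollary \ref{C:sw} remains independent of Lim's theorem.

The tools in Proposition \ref{P:push} are classical. Proving a vanishing theorem by removing one curve at a time from a cycle goes back to Artin \cite{Artin} and Laufer \cite{Laufer}. The vanishing itself is a local relative of Demazure's theorem on rounded-down nef divisors on toric varieties \cite[Section 9.3]{CLS}. On the topological side, the special position of the Wu class in a plumbing lattice was used by Stipsicz \cite{Stipsicz} and Dai \cite{Dai} to relate $\bar\mu$ to Heegaard Floer and lattice homology. What this note adds is the observation that the Wu class is the remainder in a literal rounding of $K_Y/2$, and that this rounding is compatible with the contraction $Y\to X$.

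\end{document}
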